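\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\param}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Weyl}{\mathbb{A}}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
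\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\md}{\operatorname{-mod}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Derived equivalences for symplectic reflection algebras]
{A simpler proof of derived equivalences for symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a simpler proof of Losev's theorem that symplectic reflection algebras whose
parameters have integral difference are derived equivalent. We also reprove the simplicity
and localization theorems on which it rests. Simplicity is reduced to that of the Weyl algebra by
taking complex powers of quantized line bundles. The Procesi sheaf is given by a formula
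in characteristic zero, and its properties are checked using an order in characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to simplify the proof of the derived equivalences between
symplectic reflection algebras found by Losev in \cite{Losev}.

We first set up the notation. Let $(V,\omega)$ be a complex symplectic vector space of
dimension $2n$ and $\Gamma\subset\operatorname{Sp}(V)$ a finite group. Etingof and
Ginzburg, \cite{EG}, defined filtered deformations $H_c$ of $\Lambda:=\C[V]\#\Gamma$.
We take their parameter $t$ to be $1$, and $c$ runs over the space $\param$ of class
functions on the set of symplectic reflections. Let $\pi:V\to Y:=V/\Gamma$ be the quotient map and
$\rho:X\to Y$ a $\Q$-factorial terminalization. Put $\h:=H^2(X^{reg},\C)$ and let
$\h_\Z\subset\h$ be the image of $\Pic(X^{reg})$. Each $\lambda\in\h$ gives a filtered
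quantization $\D_\lambda$ of $\Str_X$. By \cite{orbit}, there is an affine isomorphism
$\iota:\param\to\h$ with $eH_ce\cong H^0(X,\D_{\iota(c)})$, where $e\in\C\Gamma$ is the averaging
idempotent. This property determines $\iota$ up to the action of the Namikawa-Weyl group $W$.

The next three statements are Theorems 1.1--1.3 of \cite{Losev}.

\begin{Thm}\label{Thm:simple}
For every $\lambda\in\h$, the only coherent two-sided ideals of $\D_\lambda$ are $0$ and $\D_\lambda$.
\end{Thm}

\begin{Thm}\label{Thm:main}
If $\iota(c)-\iota(c')\in\h_\Z$, then the triangulated categories $D^b(H_c\md)$ and
$D^b(H_{c'}\md)$ are equivalent.
\end{Thm}

The link between $\D_\lambda$ and $H_c$ is a Procesi sheaf. Ours is the reflexive pull-back
$$\Pro:=(\rho^*\pi_*\Str_V)^{**}.$$
It quantizes to a right $\D_\lambda$-module $\Pro_\lambda$. We will see that there is
$w\in W$, independent of $\lambda$, such that $\End(\Pro_\lambda)=H_{c(\lambda)}$ for
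$c(\lambda):=\iota^{-1}(w\lambda)$.

\begin{Thm}\label{Thm:loc}
Let $\lambda\in\h$.
\begin{enumerate}
\item For $\chi\in\h_\Z$, there is an equivalence $\Coh(\D_\lambda)\cong\Coh(\D_{\lambda+\chi})$.
\item $R\Gamma(\Pro_\lambda\otimes_{\D_\lambda}\bullet)$ is an equivalence from
$D^b(\Coh(\D_\lambda))$ to $D^b(H_{c(\lambda)}\md)$.
\end{enumerate}
\end{Thm}

So (2) uses the identification $w^{-1}\iota$ of $\param$ with $\h$. The same twist occurs in
\cite[Proposition 5.1]{Losev}. There it is absorbed into the choice of a Procesi sheaf, by means of a
classification of such sheaves that we neither need nor reprove. The other statements do not depend
on the choice of $\iota$.

The geometric input for Theorem \ref{Thm:loc} is that $\Pro$ satisfies the axioms of
\cite[Definition 4.1]{Losev}.

\begin{Thm}\label{Thm:Procesi}
The sheaf $\Hc:=\sEnd(\Pro)$ is maximal Cohen-Macaulay, $R\Gamma(\Hc)=\Lambda$, and $e\Pro=\Str_X$.
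\end{Thm}

For $n=1$ the sheaf $\Pro$ is the tautological bundle of \cite{GSV,AV}, and for the Hilbert
scheme of points in the plane it is Haiman's bundle, \cite{Haiman}. We do not know a reference
for this formula in general.

Let us compare our arguments with the earlier ones. In \cite{Losev}, Theorem \ref{Thm:simple}
is deduced from the simplicity of $H_c$ for Weil generic $c$, proved in \cite{sraco}. The
deduction uses abelian localization, the finiteness of the algebraic fundamental groups of the
leaves of $X$, and an extension theorem for ideals given on formal neighborhoods. We need none
of these. We show directly that the ideals of $\D_\lambda$ do not depend on $\lambda$, and then take
$c=0$. The independence of $\D_\lambda$ from $\lambda$ on formal neighborhoods is already in
\cite[Lemmas 2.5, 2.6]{Losev}, where the idea is attributed to Kaledin. What we add is a Zariski
local version that lets ideals be glued. It imitates the passage from line bundles to their complex
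powers in the theory of twisted differential operators.

The construction of Procesi sheaves in \cite{Losev}, also used in \cite{BL}, adapts that of Bezrukavnikov and
Kaledin, \cite{BK}. A Frobenius constant quantization is assembled from the Kleinian case, extended
to $X$, and split over a completion. The resulting sheaf is then made equivariant and lifted to
characteristic zero, where its endomorphism algebra has to be identified again. We keep the central idea of \cite{BK}: in
characteristic $p$, the Weyl algebra connects $\Hc$ with $\Fr_*\Str_X$. But we use it in the
opposite direction. We start from $\Pro$, write down an order, and compute its degeneration. Since $\Pro$ is already
defined over $\C$, is equivariant and has the right endomorphisms, nothing has to be lifted.

The last part of the proof follows the plan of \cite[Section 5]{GL} and \cite[Section 5]{Losev},
and uses the Calabi-Yau argument of \cite{BKR,BK}. Here, too, local independence of $\lambda$
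replaces abelian localization. The results that we quote about $H_c$, $X$ and $\D_\lambda$
are listed in Section \ref{S_prelim}. No result of \cite{Losev} is used.

\section{Preliminaries}\label{S_prelim}
\subsection{Symplectic reflection algebras}\label{SS_SRA}
We identify $V$ with $V^*$ using $\omega$. An element $s\in\Gamma$ is a symplectic reflection
if $s-1$ has rank $2$. Let $\omega_s$ be the pull-back of $\omega$ under the projection onto
$\operatorname{im}(s-1)$ along $\ker(s-1)$. The algebra $H_c$ is the quotient of $T(V)\#\Gamma$
by the relations $[u,v]=\omega(u,v)+\sum_s c_s\omega_s(u,v)s$.

By \cite[Theorem 1.3]{EG}, $\gr H_c=\Lambda$. So $H_c$, like $\Lambda$, is Noetherian of
finite global dimension. The proof of that theorem also gives a converse. If
$\kappa:\bigwedge^2V\to\C\Gamma$ is equivariant and the relations $[u,v]=\kappa(u,v)$ define
an algebra with associated graded $\Lambda$, then
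\begin{equation}\label{eq:PBW}
\kappa=\kappa_1+\sum_s c_s\omega_s s
\end{equation}
for a scalar-valued form $\kappa_1$ and some $c\in\param$.

The algebra $H_0$ is the smash product of the Weyl algebra with a finite group of outer
automorphisms. Hence $H_0$ and $eH_0e$ are simple, \cite[Chapter 2]{Mont}.

\subsection{$\Q$-factorial terminalizations}\label{SS_term}
The group $\Gamma$ acts freely over $Y^{reg}$, and the projective morphism $\rho$ is an
isomorphism there. We use the following standard properties, see
\cite{Nam1}, \cite[Proposition A.7]{Nam2} and \cite[Section 2.1]{orbit}.
\begin{itemize}
\item[(X1)] $X$ is normal and Gorenstein, $\operatorname{codim}X^{sing}\geqslant4$, and
$\omega$ gives a symplectic form on $X^{reg}$. The dilation action on $Y$ lifts to $X$.
\item[(X2)] $R\rho_*\Str_X=\Str_Y$ and $\rho^!\Str_Y=\Str_X$.
\item[(X3)] The image of every exceptional divisor has codimension $2$ in $Y$.
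\end{itemize}
The last property holds because crepant divisors correspond to elements of age one, \cite{IR},
and in $\operatorname{Sp}(V)$ these are the symplectic reflections.

The complement of $\pi^{-1}(Y^{reg})$ in $V$ has real codimension at least $4$, so
$H^2(Y^{reg},\C)=0$. Thus $\h$ is spanned by the classes of the exceptional divisors. As $X$ is
$\Q$-factorial, $\h$ is spanned by Chern classes of line bundles on $X$.

Recall the action of $W$ on $\h$, \cite{Nam3}. The slice to the $j$th leaf of codimension $2$
in $Y$ is Kleinian. The second cohomology $\tilde\h_j$ of its minimal resolution is the Cartan space of a Weyl
group $\tilde W_j$, the exceptional curves being simple roots. Restriction identifies $\h$ with the
sum of the monodromy invariants in the $\tilde\h_j$, and $W$ is the product of the monodromy
invariants in the $\tilde W_j$. It follows that
\begin{equation}\label{eq:lattice}
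W\h_\Z=\h_\Z.
\end{equation}
Indeed, $\chi\in\h_\Z$ restricts to a weight in each $\tilde\h_j$. So $w\chi-\chi$ restricts to
a monodromy invariant element of each root lattice, and is therefore an integral combination of
exceptional divisors.

\subsection{Quantizations of $\Q$-factorial terminalizations}\label{SS_quant}
Let $\Ring$ be the completion of $\C[\h][\hbar]$ at the origin and $\m$ its maximal ideal.
We put $\h^*$ and $\hbar$ in degree $2$. A {\it deformation} of a $\C^\times$-equivariant sheaf $\F$ is an
equivariant sheaf of flat complete $\Ring$-modules with reduction $\F$ modulo $\m$. To
{\it specialize} it at $\lambda\in\h$, we impose $a=\langle a,\lambda\rangle\hbar$ for $a\in\h^*$,
take $\C^\times$-finite sections over conical (that is, $\C^\times$-stable) open sets, and put
$\hbar=1$. The result has a complete separated filtration with associated graded $\F$.

Let $i:X^{reg}\hookrightarrow X$ be the inclusion.

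\begin{Lem}\label{Lem:deform}
Let $U\subset X$ be open and conical.
\begin{enumerate}
\item If $\F$ is maximal Cohen-Macaulay on $X$, then $H^q(U^{reg},\F)=H^q(U,\F)$ for
$q\leqslant2$, and $i_*$ takes deformations of $i^*\F$ to deformations of $\F$.
\item An equivariant vector bundle $\F$ on $U^{reg}$ with $H^q(U^{reg},\sEnd(\F))=0$ for $q=1,2$
deforms to a locally free module over any algebra deformation of $\Str_{U^{reg}}$,
uniquely up to isomorphism.
\end{enumerate}
The same holds for complete filtered deformations.
\end{Lem}
\begin{proof}
In (1), $\F$ has depth at least $4$ along $X^{sing}$. So $i_*i^*\F=\F$ and
$R^1i_*i^*\F=R^2i_*i^*\F=0$, which gives both claims. In (2), at each order the obstruction
lies in $H^2$ and the ambiguity in $H^1$.
\end{proof}

In particular, $H^1(X^{reg},\Str)=H^2(X^{reg},\Str)=0$, so the theory of periods of \cite{BK_Fed}
applies to $X^{reg}$ and to its universal symplectic deformation. We quote three facts from the resulting
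classification of quantizations.
\begin{itemize}
\item[(Q1)] There is a deformation $\bD$ of $\Str_X$, a sheaf of $\Ring$-algebras, whose
specialization at $\lambda$ is $\D_\lambda$. The algebra $A_\lambda:=H^0(X,\D_\lambda)$
quantizes $\C[Y]$. See \cite[Section 3]{BPW} and \cite[Section 3.2]{orbit}.
\item[(Q2)] Quantizing a line bundle shifts the period by its Chern class, \cite[Section 5.1]{BPW}. That is, an
equivariant line bundle $L$ on $X^{reg}$ deforms to a $\bD|_{X^{reg}}$-bimodule $\mathbf{L}$, locally
free of rank one on each side, with $\hbar\ell=\ell\hbar$ and
$a\ell-\ell a=\langle a,c_1(L)\rangle\hbar\ell$ for $a\in\h^*$, $\ell\in\mathbf{L}$.
\item[(Q3)] As filtered quantizations of $\C[Y]$, we have $eH_ce\cong A_{\iota(c)}$, and
$A_\lambda\cong A_\mu$ if and only if $\mu\in W\lambda$. See \cite[Section 3]{orbit},
in particular Theorem 3.4 there.
\end{itemize}
Every line bundle on $X$ or $X^{reg}$ can be made equivariant, as these varieties are normal.

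A $\D_\lambda$-module is coherent if it has a good filtration, meaning a complete separated one with
coherent associated graded. For an affine conical $U$, the ring $\D_\lambda(U)$ is complete
with Noetherian associated graded. So it is Noetherian and its ideals are closed. We identify
$D^b(\Coh(\D_\lambda))$ with the derived category of complexes with bounded coherent cohomology.
The usual justification applies: by Serre's theorems for $\gr M$, the quantizations of sufficiently
anti-ample line bundles generate a given coherent module $M$ and have no higher Ext's into it.

\section{Simplicity of $\D_\lambda$}
\subsection{Complex powers of line bundles}
\begin{Prop}\label{Prop:powers}
Let $L$ be a line bundle on $X$, $u\in\C$, and $\mu=\lambda+uc_1(L)$. There are an affine conical
cover $X=\bigcup U_j$ and isomorphisms of filtered quantizations
$\phi_j:\D_\lambda|_{U_j}\to\D_\mu|_{U_j}$ such that $\phi_l^{-1}\phi_j$ preserves every
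two-sided ideal of $\D_\lambda(U_j\cap U_l)$.
\end{Prop}
\begin{proof}
Put $\chi=c_1(L)$. Choose the $U_j$ so that $L|_{U_j}$ has a homogeneous generator. By Lemma \ref{Lem:deform}, it lifts to
a homogeneous section $t_j$ of $i_*\mathbf{L}$, which is a free generator on both sides. The rule
$t_jb=\sigma_j(b)t_j$ defines an equivariant automorphism $\sigma_j$ of $\bD|_{U_j}$. It is
the identity modulo $\m$, fixes $\hbar$, and sends $a\in\h^*$ to $a-\langle a,\chi\rangle\hbar$.
So it is unipotent modulo each power of $\m$. For $v\in\C$ we get an automorphism
$\sigma_j^v:=\exp(v\log\sigma_j)$, which is polynomial in $v$ modulo each power of $\m$. Since
$$\sigma_j^u(a-\langle a,\lambda\rangle\hbar)=a-\langle a,\mu\rangle\hbar,$$
the automorphism $\sigma_j^u$ induces an isomorphism $\phi_j:\D_\lambda|_{U_j}\to\D_\mu|_{U_j}$.

On $U=U_j\cap U_l$, the automorphisms $\psi_v:=\sigma_l^{-v}\sigma_j^v$ are $\Ring$-linear, so they act on
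$\D_\lambda(U)$. The generators $t_j,t_l$ differ by a homogeneous unit. Hence for $v\in\Z$
the automorphism $\psi_v$ is conjugation by a homogeneous unit. Let $J\subset\D_\lambda(U)$ be a
two-sided ideal and $b\in J$. For each $r\in\Z$, the image of $\psi_v(b)$ in
$\D_\lambda(U)/(J+\D_\lambda(U)_{\leqslant r})$ is a polynomial in $v$ that vanishes on $\Z$.
So it is zero. As $J$ is closed, $\psi_v(J)\subset J$ for all $v$. The same argument applies to
$\psi_v^{-1}$, and $\psi_u=\phi_l^{-1}\phi_j$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:simple}}
For a coherent two-sided ideal $\J\subset\D_\lambda$, the ideals $\phi_j(\J|_{U_j})$ glue to
an ideal of $\D_\mu$ with the same associated graded. Chern classes of line bundles on $X$ span $\h$. So
it is enough to treat one value of $\lambda$. We take $\lambda=\iota(0)$, for which
$A_\lambda=eH_0e$ is simple.

Let $\J\neq0$. The space $\gr H^0(\D_\lambda/\J)$ embeds into $H^0(\Str_X/\gr\J)$, a finitely
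generated torsion $\C[Y]$-module. Hence the $r$th filtered piece of $H^0(\D_\lambda/\J)$ has dimension
$O(r^{2n-1})$, while that of $A_\lambda$ grows like $r^{2n}$. So the filtered homomorphism
$A_\lambda\to H^0(\D_\lambda/\J)$ has a nonzero kernel. By simplicity it is zero, which means that $1\in\J$.
\qed

\section{Procesi sheaves}
In this section we prove Theorem \ref{Thm:Procesi}. In characteristic $p$ we build a family of
algebras on $X$ with parameter $\hbar$. For $\hbar\neq0$ it has, \'etale locally on $Y$, the same
direct summands as $\Hc$. For $\hbar=0$ it is $\Fr_*\Str_X$, which is Cohen-Macaulay and has no higher cohomology.

\subsection{Reduction to characteristic $p$}
By construction, $\Lambda$ acts on $\Pro$ and $e\Pro=\Str_X$, so that $\Pro=\Hc e$. The composition
$\Lambda\to H^0(X,\Hc)\hookrightarrow H^0(Y^{reg},\Hc)=\Lambda$ is the identity, hence
$H^0(X,\Hc)=\Lambda$. As $X$ is Gorenstein, it remains to prove that
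\begin{equation}\label{eq:vanish}
R^q\rho_*\Hc=0,\qquad \mathcal{E}xt^q_{\Str_X}(\Hc,\Str_X)=0\qquad(1\leqslant q\leqslant 2n).
\end{equation}

Spread all our data out over a finitely generated subring of $\C$, and specialize to an algebraically closed
field $k$ of characteristic $p>0$. After localizing the subring we may assume the following:
$p\nmid2|\Gamma|$, properties (X1)--(X3) and the equality $H_0eH_0=H_0$ hold over $k$, and
$\Pro$, $\Hc$ and the sheaves in (\ref{eq:vanish}) are flat over the subring and commute with base change.
It is then enough to prove (\ref{eq:vanish}) over $k$. For the rest of this section we work
over $k$, and $\Fr$ denotes the absolute Frobenius morphism.

The next lemma is classical, compare \cite{AV}.

\begin{Lem}\label{Lem:surface}
The sheaf $R^1\rho_*\Hc$ vanishes at every point $y\in Y$ of codimension $2$.
\end{Lem}
\begin{proof}
Localize $Y$ at $y$. Then $X$ is regular of dimension $2$, the sheaf $\Pro$ is locally free, and
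$H^1(X,\bullet)$ is right exact. The module $M=\pi_*\Str_V$ is maximal Cohen-Macaulay, so
$H^0(\Pro)=M$. Let $\Pro'\subset\Pro$ be the image of $\rho^*M$. It is globally generated,
so $H^1(\Pro')=0$, and $H^0(\Pro')=H^0(\Pro)$. Thus the finite length sheaf $\Pro/\Pro'$ has no
sections, and $\Pro=\Pro'$. By duality, $R\rho_*(\Pro^*)=R\Hom(M,\Str_Y)=M^*$. Finally,
$\Hc=\Pro\otimes\Pro^*$ is a quotient of a sum of copies of $\Pro^*$.
\end{proof}

\subsection{The Weyl algebra}
Let $\Weyl$ be the quotient of $T(V)[\hbar]$ by the relations $[u,v]=\hbar\omega(u,v)$, graded by
$\deg V=1$, $\deg\hbar=2$. Raising scalars and elements of $V$ to the $p$th power defines a
$\Gamma$-equivariant ring homomorphism $z$ from $k[V]$ to the center of $\Weyl$. We regard $\Weyl$ as a
$k[V][\hbar]$-algebra through $z$. Then $\Weyl/\hbar\Weyl=\Fr_*k[V]$. In Darboux coordinates,
$\Weyl$ is free on the ordered monomials $\prod x_j^{a_j}y_j^{b_j}$ with $a_j,b_j<p$. It is well known that
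$\Weyl[\hbar^{-1}]$ is an Azumaya algebra of degree $p^n$.

Let $C$ denote the Cartier operator. On a smooth symplectic variety, such as $V$ or $X^{reg}$, with
symplectic volume form $\mathrm{vol}$, define $\bar\tau:\Fr_*\Str\to\Str$ by
$C(f\,\mathrm{vol})=\bar\tau(f)\mathrm{vol}$. This commutes with \'etale symplectic maps. On $V$ it
extracts the coefficient of $\prod x_j^{p-1}y_j^{p-1}$.

\begin{Lem}\label{Lem:Weyl}
The following claims hold.
\begin{enumerate}
\item Let $\operatorname{trd}$ be the reduced trace. Then $\tau:=(-\hbar^{p-1})^{-n}\operatorname{trd}$
maps $\Weyl$ to $k[V][\hbar]$ and equals $\bar\tau$ modulo $\hbar$.
\item If $a\in\Weyl$ has image $\bar a\in k[V]$, then $a^p\equiv z(\bar a)$ modulo $\hbar^{p-1}$.
\item The inclusion $\Str\to\Fr_*\Str$ splits on $X^{reg}$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1) we may assume $n=1$. If $a<p-1$, then $\hbar x^ay^b$ is a scalar multiple of $[y,x^{a+1}y^b]$
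and has trace zero. The case $b<p-1$ is similar. The trace of $x^{p-1}y^{p-1}$ is an element of degree $2p-2$
in $k[x^p,y^p,\hbar]$, hence a multiple of $\hbar^{p-1}$. In the representation on $k[x]/(x^p)$ it
is $(p-1)!\,\hbar^{p-1}=-\hbar^{p-1}$.

For (2), recall Jacobson's formula: $(a+b)^p-a^p-b^p$ is a Lie polynomial of length $p$ in $a,b$,
whose part linear in $b$ is $(\ad a)^{p-1}b$. So both sides in (2) are additive modulo $\hbar^{p-1}$,
and we may assume that $a$ is homogeneous. We have $[a^p,v]=(\ad a)^pv\in\hbar^p\Weyl$ for $v\in V$. On
ordered monomials, commutators with coordinates act as $\pm\hbar$ times partial derivatives. It follows that
$a^p\equiv\sum_{r<p-1}\hbar^rz(g_r)$ modulo $\hbar^{p-1}$, for some $g_r\in k[V]$. Comparing degrees modulo $p$, we see that only
$r=0$ occurs, and then $g_0=\bar a$.

For (3), average $\prod x_j^{p-1}y_j^{p-1}$ over $\Gamma$ to get $g\in k[Y]$ with $\bar\tau(g)=1$.
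The map $f\mapsto\bar\tau(gf)$ is a splitting.
\end{proof}

\subsection{An order on $X$}
Put $\Gm=\Spec k[\hbar^{\pm1}]$. Let $O$ be the strict henselization of $Y\times\Gm$ at a closed
point, and $B:=k[V]\otimes_{k[Y]}O$. The ring $B$ is a finite product of strictly henselian local rings.

\begin{Lem}\label{Lem:split}
The algebra $\Weyl_B$ has a $\Gamma$-equivariant splitting module $\Sc$ with equivariantly
trivial determinant. It is unique up to isomorphism.
\end{Lem}
\begin{proof}
A splitting module exists and is unique up to isomorphism. The obstruction to making it equivariant
lies in $H^2(\Gamma,B^\times)$. It is killed by $|\Gamma|$ and, on taking determinants, by $p^n$. So it
vanishes. The equivariant structures form a torsor over $H^1(\Gamma,B^\times)$. Twisting by a class
changes the determinant by $p^n$ times that class, and multiplication by $p^n$ is bijective on this group.
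\end{proof}

The module $\Sc$ is defined over an \'etale neighborhood of the point. Over that neighborhood
consider the algebra $\sEnd((\rho^*\Sc^\Gamma)^{**})$. It receives a homomorphism from $\Weyl^\Gamma$,
which is an isomorphism over $Y^{reg}$. So it is a sheaf of subalgebras in the generic fiber of $\Weyl^\Gamma$.
By uniqueness of $\Sc$, these subalgebras agree on overlaps. They descend to a reflexive sheaf of
algebras on $X\times\Gm$, which is Azumaya in codimension $1$.

Glue this sheaf to the sheaf $\Weyl^\Gamma$ on $Y^{reg}\times\Spec k[\hbar]$. The two open sets cover
$X\times\Spec k[\hbar]$ outside codimension $2$. Pushing forward, we get a coherent reflexive sheaf
of algebras $\A$ on $X\times\Spec k[\hbar]$ with $\Weyl^\Gamma\subset H^0(\A)$. We also view $\A$ as
a sheaf of $\Str_X[\hbar]$-algebras on $X$, and still write $z:\Str_X\to\A$ for the structure map.

\begin{Lem}\label{Lem:summand}
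After base change to $O$, the sheaf $\A$ is a direct summand of a finite sum of copies of $\Hc$. If
the closed point has the form $(0,t)$, then the same holds with $\A$ and $\Hc$ interchanged.
\end{Lem}
\begin{proof}
The additive functor $M\mapsto(\rho^*M^\Gamma)^{**}$ sends $B\#\Gamma$ to $\Pro$, and $\Sc$ is a
projective $B\#\Gamma$-module. This gives the first claim. For the second we need $\Sc$ to be a
generator. Now $B$ is local and $\Sc\cong B\otimes\Sc_0$, where $\Sc_0$ is the closed fiber. For a
nonzero representation $N$ of $\Gamma$, the space $\Sc_0\otimes N$ becomes an $H_0$-module after rescaling $V$.
It has nonzero invariants because $H_0eH_0=H_0$. So $\Sc_0$ contains every irreducible representation of $\Gamma$.
\end{proof}

\subsection{The fiber at $\hbar=0$}
Since $\A$ is reflexive, $\B:=\A/\hbar\A$ is a torsion free coherent $\Str_X$-algebra. It equals
$\Fr_*\Str_X$ over $Y^{reg}$. As $X$ is normal, $\B\subset\Fr_*\Str_X$.

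\begin{Prop}\label{Prop:fiber}
We have $\B=\Fr_*\Str_X$.
\end{Prop}
\begin{proof}
Put $\Qc:=\Fr_*\Str_X/\B$. We show that $\Qc=0$ in several steps.

{\it Step 1. The sheaf $\Qc$ vanishes at every point $x\in X$ of codimension $1$.} The local ring of
$X\times\Spec k[\hbar]$ at $(x,0)$ is regular of dimension $2$, so $\A$ is free over it. The pairing
$\tau(ab)$ on $\A$ is regular and perfect at all primes of height one of this ring. At the prime $(\hbar)$ this
holds because $\bar\tau$ is a nonzero functional on the field $\Fr_*k(X)$. At the other primes it
holds because $\A$ is Azumaya. Hence the pairing is regular at $(x,0)$ and its discriminant is a unit.
So the lattice $\B_x$ is self-dual for $\bar\tau(fg)$. But $\bar\tau$ is regular on $X^{reg}$, so
$(\Fr_*\Str_X)_x$ lies in the dual lattice of $\B_x$. Thus $\Qc_x=0$.

{\it Step 2. The sheaf $\Qc$ vanishes over every point $y\in Y$ of codimension $2$.} Localize $Y$ at $y$.
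The composition
$$\Weyl^\Gamma\to H^0(\A)\to H^0(\B)\hookrightarrow H^0(\Fr_*\Str_X)$$
is onto. Hence the last arrow is bijective and $\hbar$ is injective on $H^1(\A)$. By Lemmas
\ref{Lem:surface} and \ref{Lem:summand}, $H^1(\A)[\hbar^{-1}]=0$. So $H^1(\A)=0$. Also $H^2(\A)=0$, as
the fibers of $\rho$ have dimension at most $1$. Therefore $H^1(\B)=0$ and $H^0(\Qc)=0$. By Step 1,
$\Qc$ has finite length, so it is zero.

{\it Step 3. The obstruction.} By Step 2, there is a closed $\Sigma\subset Y$ of codimension at least $3$ such that
$Z:=\rho^{-1}(\Sigma)$ contains $X^{sing}$ and the support of $\Qc$. By (X3), $Z$ has codimension at
least $2$. Let $j:U=X\setminus Z\hookrightarrow X$ and $\N:=R^1j_*\Str_U$. As $X$ is Cohen-Macaulay,
$\N$ has no nonzero sections supported in codimension $\geqslant3$. As $Y$ is Cohen-Macaulay, (X2) gives
$H^1(U,\Str)=H^1(Y\setminus\Sigma,\Str)=0$. Since also $H^2(X^{reg},\Str)=0$, the Leray spectral sequence gives
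\begin{equation}\label{eq:N}
H^0(X^{reg},\N)=0.
\end{equation}

Put $\A_m:=j_*j^*(\A/\hbar^m\A)$, so that $\A_1=\Str_X$ as a sheaf of rings. We prove by induction on
$m\geqslant1$ that $\A_{m+1}\to\A_m$ is onto. The obstruction is the boundary map $\A_m\to\N$. By induction,
$\A_m\to\Str_X$ is onto, and its kernel $\hbar\A_{m-1}$ lifts to $\hbar\A_m\subset\A_{m+1}$. So the boundary map factors through
a map $\delta:\Str_X\to\N$. We have to show that $\delta=0$.

Explicitly, let $f$ be a function on an affine open set, and cover the intersection of that set with
$U$ by affine sets $U_r$. Choose lifts $a_r\in\A(U_r)$ of $f$ with $a_r-a_l=\hbar^mb_{rl}$. Then
$\delta(f)$ is the class of the cocycle $\bar b_{rl}$. Applying this to the lifts $a_ra'_r$ of $ff'$ and
$\hbar^{-1}[a_r,a'_r]$ of $\{f,f'\}$, we see that $\delta$ is a derivation of both the product and
the bracket. Put $\xi_f:=\{f,\cdot\}$. The first property says that $\delta(f)=\alpha(\xi_f)$ for a form
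$\alpha\in H^0(X^{reg},\Omega^1\otimes\N)$. The second says that $d\alpha=0$.

{\it Step 4. We have $C\alpha=\epsilon\alpha$, where $\epsilon=1$ if $m=1$ and $\epsilon=0$ if $m>1$.}
On $X^{reg}$, the cocycles, coboundaries and cohomology of $\Fr_*\Omega^\bullet$ are locally free, so
this complex is locally split. In particular, the sequences
$$0\to\Str\to\Fr_*\Str\xrightarrow{d}d\Str\to0,\qquad
0\to d\Str\to\Omega^1_{cl}\xrightarrow{C}\Omega^1\to0$$
stay exact after applying $R^1j_*j^*$, and $\alpha$ is a section of $R^1j_*j^*\Omega^1_{cl}$. So $C\alpha$
is defined, and $\Fr$ is injective on $\N|_{X^{reg}}$. Cartier's formula, see \cite[Section 7.1]{Katz}, applied to a
cocycle of closed forms representing $\alpha$, reads
\begin{equation}\label{eq:Cartier}
\Fr\big((C\alpha)(\xi)\big)=\alpha(\xi^p)-\xi^{p-1}\big(\alpha(\xi)\big)
\end{equation}
for any local vector field $\xi$.

We compute the right hand side using the restricted power operation of \cite{BK_p}. Every local section
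of $\A$ has the form $a/z(g)$ with $a\in\Weyl^\Gamma$, $g\in k[Y]$, and divisibility by $\hbar$ can be
checked at the generic point of $X$. So Lemma \ref{Lem:Weyl}(2) holds in $\A$, and we can put
$$a_r^{[p]}:=\hbar^{1-p}\big(a_r^p-z(f)\big)\in\A(U_r).$$
Jacobson's formula gives
$$a_r^{[p]}-a_l^{[p]}\equiv\hbar^m\xi_f^{p-1}(\bar b_{rl})+\hbar^{m+(m-1)(p-1)}\bar b_{rl}^{\,p}
\pmod{\hbar^{m+1}}.$$
Thus the $a_r^{[p]}$ lift a single function $f^{[p]}$, and
$\delta(f^{[p]})=\xi_f^{p-1}(\delta f)+\epsilon\Fr(\delta f)$. Moreover
$\hbar^{-1}\ad a_r^{[p]}=(\hbar^{-1}\ad a_r)^p$, so $\xi_{f^{[p]}}=\xi_f^p$. Now
(\ref{eq:Cartier}) gives $(C\alpha)(\xi_f)=\epsilon\alpha(\xi_f)$, as required.

{\it Step 5. We have $\delta=0$.} Let $m>1$. Then $\alpha$ is a section of $R^1j_*j^*(d\Str)$ over
$X^{reg}$. By Lemma \ref{Lem:Weyl}(3), this sheaf is a direct summand of $\Fr_*\N$. So $\alpha=0$
by (\ref{eq:N}).

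Let $m=1$, and localize at a point $x\in Z$ of codimension $2$ in $X$. A power of the maximal ideal $\m_x$
kills $\alpha$. If $g^p\alpha=0$, then $g\alpha=C(g^p\alpha)=0$. So $\m_x$ itself kills $\alpha$.
For regular parameters $g_1,g_2$ we get $dg_r\wedge\alpha=d(g_r\alpha)=0$. Since $dg_1,dg_2$ are part
of a basis of $\Omega^1_x$, it follows that $\alpha_x=0$.

In both cases the values of $\delta$ are supported in codimension $\geqslant3$. So $\delta=0$ and
the induction is complete.

{\it Step 6. Conclusion.} As $j_*j^*\A=\A$, the boundary map embeds $\Qc$ into the $\hbar$-power torsion
$\mathcal{T}$ of $R^1j_*j^*\A$. Since $\A_m\to\A_1$ is onto, the image lies in $\hbar^{m-1}\mathcal{T}$
for every $m$. It remains to see that $\mathcal{T}$ is locally killed by a power of $\hbar$. By reflexivity,
$\A$ is locally the kernel of a map $\F_0\to\F_1$ of free $\Str_X[\hbar]$-modules of finite rank. Let
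$\mathcal{I}$ be the image of this map. The sheaf $R^1j_*j^*\F_0$ is a sum of copies of $\N[\hbar]$ and has no
$\hbar$-torsion. So $\mathcal{T}$ is a subquotient of $j_*j^*\mathcal{I}\subset\F_1$. Hence it is coherent over
$\Str_X[\hbar]$, and we are done.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Procesi}}
By Proposition \ref{Prop:fiber}, $\A$ is maximal Cohen-Macaulay along $\hbar=0$. By (X2) and Nakayama's
lemma, its higher direct images on $Y\times\Spec k[\hbar]$ vanish along $\hbar=0$. As $\rho$ is proper, both properties hold
over an open neighborhood of $(0,0)$. This neighborhood contains a point $(0,t)$ with $t\neq0$. By Lemma
\ref{Lem:summand} and faithful flatness of $\Str_{Y,0}\to O$, the sheaves in (\ref{eq:vanish}) vanish over a
neighborhood of $0\in Y$. They are equivariant under dilations, so they vanish everywhere.
\qed

\section{Derived equivalences from Procesi sheaves}
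We return to the field $\C$.

\subsection{Quantizations of the Procesi sheaf}
By Theorem \ref{Thm:Procesi}, $\Pro=\Hc e$ is maximal Cohen-Macaulay, hence locally free on $X^{reg}$. By
Lemma \ref{Lem:deform}, $i^*\Pro$ deforms to a locally free right $\bD|_{X^{reg}}$-module. Let $\mathbf{P}$ be
the push-forward of this module to $X$, and $\mathbf{H}:=\sEnd_{\bD}(\mathbf{P})=i_*\sEnd_{\bD}(i^*\mathbf{P})$.
By the same lemma, these are deformations of $\Pro$ and $\Hc$. We write $\Pro_\lambda$ and
$\Hc_\lambda=\sEnd_{\D_\lambda}(\Pro_\lambda)$ for their specializations.

The next proof follows \cite[Section 2]{Procesi} and \cite[Section 5.1]{Losev}.

\begin{Prop}\label{Prop:End}
We have $e\Pro_\lambda\cong\D_\lambda$. There is $w\in W$ such that
$R\Gamma(\Hc_\lambda)=H_{\iota^{-1}(w\lambda)}$ for all $\lambda$.
\end{Prop}
\begin{proof}
Since $\Hc$ has no higher cohomology, neither has $\Hc_\lambda$. For the same reason the $\C^\times$-finite part $E$ of
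$H^0(\mathbf{H})$ is a flat graded deformation of $\Lambda$ over $\C[\h][\hbar]$ that specializes to
$E_\lambda:=H^0(\Hc_\lambda)$. The parameters have degree $2$, so $E$ agrees with $\Lambda$ in degrees $0$ and $1$.
In particular $e\in E$. The module $e\Pro_\lambda$ deforms $\Str_X$, so it is isomorphic to $\D_\lambda$ by
Lemma \ref{Lem:deform}. Thus $eE_\lambda e\cong A_\lambda$.

For $u,v\in V$, the commutator $[u,v]\in E$ lies in $(\h^*\oplus\C\hbar)\otimes\C\Gamma$. As
$\gr E_\lambda=\Lambda$, the algebra $E_\lambda$ is defined by relations of the form (\ref{eq:PBW}), with $\kappa_1$
and $c=c(\lambda)$ affine in $\lambda$.

We claim that $\kappa_1=\omega$. Let $f,g\in\C[Y]$ be homogeneous of total degree $d$, and take the images
$\tilde f,\tilde g\in E_\lambda$ of homogeneous $\Gamma$-invariant lifts to $E$. Let $b\in\Lambda$ be the symbol of
$[\tilde f,\tilde g]$ in degree $d-2$. As $f,g$ are central in $\Lambda$, the operator $[\ad\tilde f,\ad\tilde g]$
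raises the filtration degree by at most $d-4$. So $b$ is central, that is, $b\in\C[Y]$. By the Leibniz rule,
the coefficient of $1\in\Gamma$ in $b$ is the bracket of $f,g$ defined by $\kappa_1$. On the other hand,
$b=\{f,g\}$ because $eE_\lambda e\cong A_\lambda$. As $\pi$ is generically \'etale, the claim follows.

So $E_\lambda=H_{c(\lambda)}$, and (Q3) gives $\iota(c(\lambda))\in W\lambda$. Thus $\h$ is the union of the finitely
many affine subspaces $\{\lambda\mid\iota(c(\lambda))=w\lambda\}$, $w\in W$. One of them is all of $\h$.
\end{proof}

\begin{Prop}\label{Prop:Morita}
For every $\lambda$, the bimodule $\Pro_\lambda$ is a Morita equivalence between $\Hc_\lambda$ and $\D_\lambda$.
\end{Prop}
\begin{proof}
The module $\Pro_\lambda$ has $\D_\lambda$ as a direct summand. So we only need to show that it is locally a direct summand of a
free module of finite rank. If $c(\lambda)=0$, write $1=\sum_{r=1}^Na_reb_r$ in the simple algebra $H_0$. This
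factors the identity of $\Pro_\lambda$ through $(e\Pro_\lambda)^N=\D_\lambda^N$.

Now let $\lambda,\mu,U_j,\phi_j$ be as in Proposition \ref{Prop:powers}. By Lemma \ref{Lem:deform}, the bundle
$\Pro|_{U_j^{reg}}$ has only one deformation over $\D_\mu$. So the transport of $\Pro_\lambda|_{U_j}$ along
$\phi_j$ is isomorphic to $\Pro_\mu|_{U_j}$. Hence the required property passes from $\lambda$ to $\mu$, and so to all of $\h$.
\end{proof}

\subsection{McKay equivalence}
\begin{Prop}\label{Prop:McKay}
For every $\F\in D^b(\Coh(\Hc))$, the counit $\Hc\otimes^L_\Lambda R\Gamma(\F)\to\F$ is an isomorphism.
\end{Prop}
\begin{proof}
Let $\F'$ be the source of the counit and $K$ its cone. Since $\Lambda$ has finite global dimension, $\F'$ lies in the thick
subcategory $\langle\Hc\rangle$ generated by $\Hc$. Since $R\Gamma(\Hc)=\Lambda$, we have $R\Gamma(K)=0$. In particular,
$K$ vanishes over $Y^{reg}$.

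The sheaf $\Hc$ is maximal Cohen-Macaulay, so the trace form on $X^{reg}$ gives an isomorphism of bimodules
$\Hc\cong R\mathcal{H}om_{\Str_X}(\Hc,\Str_X)$. By duality,
$$R\Hom_{\Hc}(K,\Hc)=R\Hom_{\Str_X}(K,\Str_X)=R\Hom_{\C[Y]}(R\Gamma(K),\C[Y])=0.$$
Hence the map $K\to\F'[1]$ is zero, and $K$ is a direct summand of $\F$.

If $\F=\Hc\otimes L$ for a line bundle $L$, then $\F$ is torsion free and so $K=0$. Thus
$\Hc\otimes L\in\langle\Hc\rangle$. For arbitrary $\F$ it follows that
$R\Gamma(K\otimes L^{-1})=R\Hom_\Hc(\Hc\otimes L,K)=0$ for all $L$. Taking $L^{-1}$ sufficiently ample, we get $K=0$.
\end{proof}

\begin{Cor}\label{Cor:McKay}
The functor $R\Gamma$ is an equivalence from $D^b(\Coh(\Hc_\lambda))$ to $D^b(H_{c(\lambda)}\md)$.
\end{Cor}
\begin{proof}
Put $H=H_{c(\lambda)}$. Let $M$ be a coherent $\Hc_\lambda$-module with a good filtration. Let $\check{\mathcal{C}}$ be its
\v{C}ech resolution for a finite affine conical cover, and $\check{C}$ the complex of global sections of $\check{\mathcal{C}}$. It is a
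complete filtered complex of $H$-modules. The complex $\gr\check{C}$ computes $R\Gamma(\gr M)$, so its cohomology is finitely
generated over $\Lambda$. By completeness, $\check{C}_{\leqslant r}$ is acyclic for $r\ll0$. The graded Nakayama lemma
then shows that the Rees complex of $\check{C}$ has finitely generated cohomology over the Rees algebra of $H$.

Resolving the Rees complex, we get a bounded above complex $P$ of filtered free $H$-modules of finite rank, and a
quasi-isomorphism $P\to\check{C}$ whose associated graded is also a quasi-isomorphism. In particular,
$R\Gamma(M)\in D^b(H\md)$. The counit $\Hc_\lambda\otimes^L_HR\Gamma(M)\to M$ is represented by
$\Hc_\lambda\otimes_HP\to\check{\mathcal{C}}$. The associated graded of this map is the counit for $\gr M$. By Proposition
\ref{Prop:McKay} and completeness on affine conical sets, it is a quasi-isomorphism.

Finally, $\Hc_\lambda\otimes_H^L\bullet$ preserves boundedness because $H$ has finite global dimension, and the unit is an
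isomorphism because $R\Gamma(\Hc_\lambda)=H$.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:main} and \ref{Thm:loc}}
\begin{proof}[Proof of Theorem \ref{Thm:loc}]
Part (2) is the combination of Proposition \ref{Prop:Morita} and Corollary \ref{Cor:McKay}.

For (1) we use simplicity, as in \cite[Section 5.3]{Losev}. Let $L$ be a line bundle on $X^{reg}$ with $c_1(L)=\chi$. The
bimodule $\mathbf{L}$ of (Q2) specializes to an invertible $\D_{\lambda+\chi}$-$\D_\lambda$-bimodule on $X^{reg}$.
Let $\M,\M'$ be the push-forwards to $X$ of this bimodule and of its inverse. On a variety with terminal singularities, the
sheaf of a $\Q$-Cartier Weil divisor is Cohen-Macaulay, \cite[Corollary 5.25]{KM}. So Lemma \ref{Lem:deform} gives
$\gr\M=i_*L$ and $\gr\M'=i_*L^{-1}$. In particular, $\M,\M'$ are coherent on both sides. The pairings
$$\M\otimes_{\D_\lambda}\M'\to\D_{\lambda+\chi},\qquad \M'\otimes_{\D_{\lambda+\chi}}\M\to\D_\lambda$$
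form a Morita context. Their images are nonzero coherent two-sided ideals, so they are onto by Theorem
\ref{Thm:simple}. A Morita context with surjective pairings is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $\lambda=w^{-1}\iota(c)$ and $\lambda'=w^{-1}\iota(c')$. By (\ref{eq:lattice}), $\lambda'-\lambda\in\h_\Z$.
Theorem \ref{Thm:loc} gives
\[D^b(H_c\md)\cong D^b(\Coh(\D_\lambda))\cong D^b(\Coh(\D_{\lambda'}))\cong D^b(H_{c'}\md).\qedhere\]
\end{proof}

\end{document}
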